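\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{\bf Existence of supersymmetric toric saddles\\ in five-dimensional gauged supergravity}
\author{Claude}
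\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Equivariant localization expresses the action of a toric supersymmetric AdS$_5$ saddle without magnetic fluxes as an analytically continued Sasakian volume, provided that the saddle exists. We prove existence for infinitely many topologies. To each smooth convex Calabi-Yau fan we associate an explicit triangle of Reeb vectors lying outside the dual cone. When the triangle is non-empty, we construct a smooth supersymmetric solution of minimal gauged supergravity, with conformally flat boundary $S^1\times S^3$, for every Reeb vector in a complex neighbourhood of it. The solutions have vanishing field strength and a K\"ahler-Einstein base, and for real solutions of this kind our conditions are also necessary. We compute their action directly and find the Sasakian volume formula. In particular, a single conformal boundary can have arbitrarily many smooth supersymmetric fillings with different second Betti numbers.
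\end{abstract}

\tableofcontents

\section{Introduction}

Equivariant localization \cite{BGS} computes the action of a supersymmetric solution from topological data. In five-dimensional minimal gauged supergravity, Colombo, Dimitrov, Martelli and Zaffaroni \cite{CDMZ} considered solutions with $\mathrm U(1)^3$ symmetry and boundary $S^1\times S^3$. The topology is encoded in a fan $V^0,\dots,V^d\in\bZ^3$, which lists the circles that shrink on codimension-two loci, or bolts. For fans obeying the Calabi-Yau condition $\nu\cdot V^a=1$, they found that the action relative to AdS$_5$ must be
\begin{equation}\label{prediction}
\widehat I=\frac{\big(\frac{\ell}{3}\,\nu\cdot\xi\big)^3}{2\pi\ii\,G_5}\,\Vol_Y(\xi)\,,\qquad
\Vol_Y(\xi)=\frac{\pi^3}{\nu\cdot\xi}\sum_{a=0}^d\frac{(V^{a-1},V^a,V^{a+1})}{(\xi,V^{a-1},V^a)(\xi,V^a,V^{a+1})}\,.
\end{equation}
Here $\xi$ is the supersymmetric Killing vector, or Reeb vector, and $(\cdot,\cdot,\cdot)$ is the determinant. The function $\Vol_Y$ is the Martelli-Sparks-Yau volume \cite{MSY} of the compact five-manifold $Y$ with the same fan.

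This formula has since been extended to include vector multiplets and fluxes \cite{BGGJPS,CDMZ2} and orbifold singularities \cite{ColomboTuretta}, and it has been related to the anomaly polynomial \cite{CassaniTuretta,OddDim}. All of these results assume that the solution exists, and the existence problem is raised in \cite{CDMZ,CassaniTuretta}. The known supersymmetric toric fillings of the conformally flat $S^1\times S^3$ are AdS$_5$, the complexified black hole \cite{CCLP,CCMM}, its quotients \cite{ABMM} and the topological solitons \cite{CCLP,CassaniMartelli}. To our knowledge none has more than one compact bolt. In ungauged supergravity, saddles with many bolts can be built from harmonic functions \cite{Bubbling,Novel}. In the gauged theory one has instead to solve a non-linear sixth-order equation for a K\"ahler metric \cite{CassaniMartelli}.

In this paper we remove the existence assumption from \eqref{prediction} for an infinite class of fans, with any number of bolts. We attach to a convex Calabi-Yau fan a triangle $\cC$ of real Reeb vectors. For every $\xi$ in a complex neighbourhood of $\cC$ we prove that there is a smooth, supersymmetric, asymptotically AdS$_5$ solution on
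\begin{equation}
M=Y\smallsetminus(S^1\times B^4)\,,
\end{equation}
and that its action is \eqref{prediction}. The neighbourhood includes an open set of angular chemical potentials with $\mathrm{Re}\,\omega_i<0$, as required for the superconformal index, and there the inverse temperature has $\mathrm{Re}\,\beta>0$. The value of $\beta$, on which \eqref{prediction} does not depend, is fixed by the construction.

We look for solutions whose base is K\"ahler-Einstein with negative curvature. Gauntlett and Gutowski showed that such a base gives a local solution \cite{GG}, and explicit examples arise as limits of Kerr-AdS \cite{CGS}. Complete K\"ahler-Einstein metrics on strictly pseudoconvex domains were constructed by Cheng and Yau \cite{ChengYau}, and on domains in resolutions of singularities by van Coevering \cite{Coevering}; see also \cite{CalderbankSinger} for related toric Einstein four-manifolds. For real $\xi$ we use the method of Cheng and Yau, applied transversally to a foliation in the spirit of \cite{ElKacimi}, since the base is in general not even an orbifold. What we add is the identification of the toric data that give smooth fillings of $S^1\times S^3$, the continuation to complex $\xi$, and the evaluation of the action. The result is a counterpart, for Reeb vectors outside the dual cone, of the existence theorem for toric Sasaki-Einstein metrics \cite{FOW}.

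Section \ref{sec:setup} states the theorem and reduces it to a Monge-Amp\`ere equation on a polygon. In section \ref{sec:existence} we construct the solutions and prove a converse for real ones. In section \ref{sec:action} we compute the action and give examples. Section \ref{sec:discussion} describes what remains open. The elliptic estimates are proved in appendix \ref{app}.

\section{Toric saddles with a K\"ahler-Einstein base}\label{sec:setup}

In this section we state the theorem and set up the geometry needed for its proof. We use the conventions of \cite{CDMZ} with $\ell=1$. Our solutions have gauge field $A=0$, so the equations of motion and the Killing spinor equation are
\begin{equation}\label{eom}
\Ric(g)=-4g\,,\qquad \nabla_\mu\epsilon=\tfrac12\Gamma_\mu\epsilon\,.
\end{equation}

\subsection{Toric data and the existence theorem}

Let $\bT=\mathrm U(1)^3$ have $2\pi$-periodic angles $\phi=(\phi_0,\phi_1,\phi_2)$. We parametrize the Reeb vector as
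\begin{equation}\label{xi}
\xi=\frac1\kappa\,(1,-n_1,-n_2)\,,\qquad \beta=2\pi\ii\,\kappa\,,\qquad \omega_i=2\pi\ii\,n_i\,.
\end{equation}
The subtraction manifold $N$ is thermal AdS$_5$, with metric
\begin{equation}\label{gN}
g_N=-\cosh^2\!r\,\dd t^2+\dd r^2+\sinh^2\!r\,\big(\dd\vartheta^2+\sin^2\!\vartheta\,\dd\varphi_1^2+\cos^2\!\vartheta\,\dd\varphi_2^2\big)\,,
\end{equation}
where $t=\kappa\phi_0$ and $\varphi_i=\phi_i+(n_i+\kappa)\phi_0$. In these coordinates $\xi=\partial_t+\partial_{\varphi_1}+\partial_{\varphi_2}$.

A fan is a list $V^0=(0,0,1),V^1,\dots,V^d=(0,1,0)$ of integer vectors. We take $d\ge2$ and read indices modulo $d+1$. The fan is
\begin{itemize}
\item \emph{smooth} if each pair $V^{a-1},V^a$ is part of a basis of $\bZ^3$;
\item \emph{convex} if $(V^{a-1},V^a,V^b)>0$ whenever $b\ne a-1,a$;
\item \emph{Calabi-Yau} if $\nu\cdot V^a=1$ for all $a$, for some $\nu=(\nu_0,1,1)$ with $\nu_0$ rational.
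\end{itemize}
A smooth convex fan defines a compact toric contact five-manifold $Y$, with finite fundamental group and $b_2(Y)=d-2$ \cite{Lerman}. Let $M$ be the complement in $Y$ of a closed invariant tubular neighbourhood of the circle on which $V^d$ and $V^0$ both vanish. Its boundary at infinity is $S^1\times S^3$, and it has $d-1$ compact bolts $\cD_1,\dots,\cD_{d-1}$. The circle has codimension four, so $b_2(M)=d-2$.

We associate to the fan the open triangle
\begin{equation}\label{chamber}
\cC=\Big\{\,n\in\bR^2\ :\quad n_1>-\frac{V^1_1}{V^1_0}\,,\quad n_2>-\frac{V^{d-1}_2}{V^{d-1}_0}\,,\quad n_1+n_2<\nu_0\,\Big\}\,.
\end{equation}
The denominators are positive by convexity. Finally we fix $\kappa$ by $\nu\cdot\xi=3$, that is
\begin{equation}\label{beta}
3\kappa=\nu_0-n_1-n_2\,,\qquad 3\beta=2\pi\ii\,\nu_0-\omega_1-\omega_2\,.
\end{equation}

\begin{theorem}
Consider a smooth convex Calabi-Yau fan with $\cC\neq\varnothing$. There is an open set $\cU\subset\bC^2$ containing $\cC$ such that for each $n\in\cU$, with $\kappa$ given by \eqref{beta}, the manifold $M$ carries a smooth, non-degenerate, $\bT$-invariant complex metric $g$ with the following properties.
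\begin{enumerate}
\item[(a)] It solves \eqref{eom}. Its supersymmetric Killing vector is $\xi$, and $g(\xi,\xi)=-1$.
\item[(b)] Outside a compact set $g=g_N+\cO(e^{-4r})$, in the norm defined by $\dd r^2+e^{2r}\dd s^2_{S^1\times S^3}$.
\item[(c)] Its action $\widehat I=I[M]-I[N]$ is finite and is given by \eqref{prediction}.
\end{enumerate}
For $n\in\cC$ the metric is real and Lorentzian. Near each point of $\cC$ the solutions form a family that is holomorphic in $n$.
\end{theorem}

The Killing spinor is single-valued on $M$ when $\nu_0\in\bZ$, as in all our examples. Otherwise it is single-valued on the finite universal cover, and we evaluate the action with $A=0$, which is the regular gauge of \cite{CDMZ}. Points of $\cU$ with $\mathrm{Im}\,n_i>0$ have $\mathrm{Re}\,\omega_i<0$, and \eqref{beta} then gives $\mathrm{Re}\,\beta>0$.

\subsection{Reduction to a Monge-Amp\`ere equation}\label{sec:local}

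The angles $\tau_i=\phi_i+n_i\phi_0$, $i=1,2$, are constant along $\xi$. Where $\bT$ acts freely, let $x_1,x_2$ be invariant functions with independent differentials, and set $z=x+\ii\tau$, $\tilde z=x-\ii\tau$. Given an invariant function $K$, we write $K_i,K_{ij}$ for its derivatives with respect to $x$ and set $y_i=K_i-\frac13$. Our ansatz is
\begin{equation}\label{ansatz}
\begin{gathered}
g=-\sigma^2+h\,,\qquad h=\tfrac12K_{ij}\,(\dd x_i\,\dd x_j+\dd\tau_i\,\dd\tau_j)\,,\\
\sigma=\tfrac13\,\nu\cdot\dd\phi-K_i\,\dd\tau_i=\kappa\,\dd\phi_0-y_i\,\dd\tau_i\,.
\end{gathered}
\end{equation}
Note that $\sigma(\xi)=1$. We also introduce the two-forms
\begin{equation}
J=\tfrac12\,\dd y_i\wedge\dd\tau_i\,,\qquad \Omega=e^{3K+\ii\nu\cdot\phi}\,\dd z_1\wedge\dd z_2\,,\qquad
\widetilde\Omega=e^{3K-\ii\nu\cdot\phi}\,\dd\tilde z_1\wedge\dd\tilde z_2\,.
\end{equation}
Using $\dd x_i\wedge\Omega=-\ii\,\dd\tau_i\wedge\Omega$, and its analogue for $\widetilde\Omega$, we find
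\begin{equation}
\dd\sigma=-2J\,,\qquad \dd\Omega=3\ii\,\sigma\wedge\Omega\,,\qquad \dd\widetilde\Omega=-3\ii\,\sigma\wedge\widetilde\Omega\,.
\end{equation}
The normalization $\Omega\wedge\widetilde\Omega=2J^2$ holds if and only if
\begin{equation}\label{MA}
\boxed{\ \det K_{ij}=4\,e^{6K}\ }
\end{equation}

For real data with $K_{ij}>0$, equation \eqref{MA} implies that $h$ is K\"ahler-Einstein with $\Ric(h)=-6h$. We then use the following special case of the time-like classification of \cite{GG}.\footnote{In the notation of \cite{CDMZ} it has $f=1$, $\eta_0=\sigma$, $\mathcal X^1=-J$, $\mathcal X^2+\ii\mathcal X^3=\Omega$ and $F=0$.} The metric $g$ solves \eqref{eom}, with a spinor that has fixed constant components in frames adapted to the $\mathrm{SU}(2)$ structure $(\sigma,J,\Omega)$, and the vector bilinear of this spinor is $\xi$.

To write $g_N$ in this form, set
\begin{equation}\label{q}
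q_1=\sinh^2\!r\,\sin^2\!\vartheta\,,\qquad q_2=\sinh^2\!r\,\cos^2\!\vartheta\,,\qquad L=1+q_1+q_2=\cosh^2\!r\,,
\end{equation}
and take
\begin{equation}\label{Bergman}
x_i=\tfrac12\log\frac{q_i}{L}\,,\qquad K_B=\tfrac12\log L+\tfrac13(x_1+x_2)\,.
\end{equation}
Then $y_i=q_i$ and $K_{ij}=2(q_i\delta_{ij}+q_iq_j)$. Both sides of \eqref{MA} equal $4q_1q_2L$, and \eqref{ansatz} reproduces \eqref{gN}. The transverse metric $h_B$ is the Bergman metric of the unit ball, in the coordinates $e^{z_i}$.

\subsection{The polygon and regularity at the bolts}\label{sec:charts}

Define
\begin{equation}
v^a_i=V^a_i+n_iV^a_0\,,\qquad U^a=V^{a-1}\times V^a\,,\qquad \delta_a=\det(v^{a-1},v^a)=\kappa\,\xi\cdot U^a\,.
\end{equation}
By convexity the cone $\{y\in\bR^3:V^a\cdot y\ge0\}$ has $d+1$ facets, and its extremal rays are $U^0,\dots,U^d$ in cyclic order.

Let $n\in\cC$. We have $\delta_0=1$, and the inequalities \eqref{chamber} say that $\delta_1<0$, $\delta_d<0$ and $\kappa>0$. For $1<a<d$ the four rays $U^0,U^1,U^a,U^d$ are in cyclic order, so $U^a+c\,U^0=c'U^1+c''U^d$ with positive coefficients. Hence
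\begin{equation}
\delta_a<0\,,\qquad a=1,\dots,d\,.
\end{equation}
The plane $\xi\cdot y=-1$ therefore meets every extremal ray except $U^0$. It cuts the cone in an unbounded polygon with $d+1$ edges and $d$ vertices. Calling $(q_1,q_2)$ the last two coordinates of a point of this plane, the polygon is
\begin{equation}
\Delta=\{q\in\bR^2:\ l_a(q)\ge0\}\,,\qquad l_a=v^a\cdot q-\kappa V^a_0\,.
\end{equation}
Its unbounded edges lie on $l_0=q_2=0$ and $l_d=q_1=0$. Their directions are interior to the corresponding facets of the cone, so $v^a$ has positive components for $0<a<d$. These $l_a$ thus tend to infinity with $L=1+q_1+q_2$, and $\Delta$ agrees with the quadrant outside a compact set. The Calabi-Yau condition and \eqref{beta} give
\begin{equation}\label{CY}
\sum_{i=1,2}v^a_i\,\big(q_i+\tfrac13\big)=l_a+\tfrac13\,.
\end{equation}

The part of $Y$ where $\xi\cdot y\ge0$ is a tubular neighbourhood of the circle over $U^0$. So $M$ is $\Delta\times\bT$ with the circle $V^a$ collapsed over the edge $l_a=0$. For $a=0,\dots,d$, let $M_a\subset M$ be the open set where $l_b>0$ for all $b\ne a-1,a$. Complete $V^{a-1},V^a$ to a lattice basis with a vector $W$, and write $\phi=\theta_0W+\theta_1V^{a-1}+\theta_2V^a$. Smooth coordinates on $M_a$ are
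\begin{equation}
\theta_0\,,\qquad \zeta_1=\sqrt{l_{a-1}}\,e^{\ii\theta_1}\,,\qquad \zeta_2=\sqrt{l_a}\,e^{\ii\theta_2}\,.
\end{equation}

We now give conditions for \eqref{ansatz} to be smooth on $M_a$. They also apply if $\Delta$ is kept fixed while the value of $n$ in $\tau_i$, $\kappa$ and $v^a$ is moved to a nearby complex point. Write
\begin{equation}
x=v^{a-1}s_1+v^as_2\,,\qquad \tau=v^{a-1}\chi_1+v^a\chi_2\,,\qquad w_j=e^{s_j+\ii\chi_j}\,,\qquad \tilde w_j=e^{s_j-\ii\chi_j}\,.
\end{equation}
Each $\chi_j-\theta_j$ is a constant multiple of $\theta_0$. The conditions are:
\begin{enumerate}
\item[(R1)] the functions $s_j-\log|\zeta_j|$ and $\widehat K=K-\frac13(s_1+s_2)$ are smooth on $M_a$;
\item[(R2)] the forms $\dd\theta_0,\dd w_j,\dd\tilde w_j$ are linearly independent at every point.
\end{enumerate}
Condition (R2) makes sense because, by (R1), $w_j$ and $\tilde w_j$ are locally $\zeta_j$ and $\bar\zeta_j$ times smooth non-vanishing functions.

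The form $\nu\cdot\dd\phi-\dd\chi_1-\dd\chi_2$ vanishes on $V^{a-1}$ and $V^a$, and equals $3$ on $\xi$. It is therefore $3c_a\dd\theta_0$ for a constant $c_a\ne0$. Let $\partial$ and $\tilde\partial$ be the differentials in $w$ and $\tilde w$, and let $\widehat K_{j\tilde k}=\partial_{w_j}\partial_{\tilde w_k}\widehat K$. On invariant functions $w_j\partial_{w_j}=\tilde w_j\partial_{\tilde w_j}=\frac12\partial_{s_j}$, which gives
\begin{equation}\label{smoothform}
\begin{gathered}
\sigma=c_a\,\dd\theta_0+\ii(\partial-\tilde\partial)\widehat K\,,\qquad h=2\widehat K_{j\tilde k}\,\dd w_j\,\dd\tilde w_k\,,\qquad J=\ii\,\partial\tilde\partial\widehat K\,,\\
\Omega=\delta_a\,e^{3\widehat K+3\ii c_a\theta_0}\,\dd w_1\wedge\dd w_2\,,\qquad
\widetilde\Omega=\delta_a\,e^{3\widehat K-3\ii c_a\theta_0}\,\dd\tilde w_1\wedge\dd\tilde w_2\,,
\end{gathered}
\end{equation}
and
\begin{equation}\label{MAchart}
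\frac{\det K_{ij}}{4e^{6K}}=\frac{4\det\widehat K_{j\tilde k}}{\delta_a^2\,e^{6\widehat K}}\,.
\end{equation}
All these expressions are smooth across the bolts. When \eqref{MA} holds, \eqref{MAchart} shows that $g$ is non-degenerate everywhere. The forms $\Omega,\widetilde\Omega$ are single-valued if $\nu_0\in\bZ$, and are otherwise defined up to constant phases.

\section{Construction of the solutions}\label{sec:existence}

In this section we prove parts (a) and (b) of the theorem. We fix $n^\circ\in\cC$, and throughout sections \ref{sec:ref}--\ref{sec:asym} the polygon $\Delta$ and the functions $l_a$ are those of $n^\circ$. We solve \eqref{MA} first at $n^\circ$ and then in a complex ball around it. The set $\cU$ is the union of these balls.

\subsection{A reference metric}\label{sec:ref}

We start with data that satisfy (R1) and (R2) and agree exactly with AdS$_5$ at large $L$. We use symplectic potentials, following \cite{Guillemin,Abreu}. Choose a smooth function $\varrho\ge0$ with $\varrho(l)=1$ near $l=0$ and $\varrho(l)=0$ for $l\ge1$. Define $\psi$ by $\psi''=\varrho/l$ and $\psi=0$ for $l\ge1$. It is convex, and $\psi-l\log l$ is smooth on $[0,\infty)$. Set
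\begin{equation}
G_0=G_B+\frac12\sum_{a=1}^{d-1}\psi(l_a)\,,\qquad G_B=\tfrac12\big(q_1\log q_1+q_2\log q_2-L\log L\big)\,,
\end{equation}
and
\begin{equation}\label{xK0}
x_i=\frac{\partial G_0}{\partial q_i}=\frac12\log\frac{q_i}L+\frac12\sum_{a=1}^{d-1}v_i^a\,\psi'(l_a)\,,\qquad
K_0=\sum_{i=1,2}\big(q_i+\tfrac13\big)x_i-G_0\,.
\end{equation}
At large $L$ the terms with $\psi$ vanish and we recover \eqref{Bergman}. Since $\Hess G_0\ge\Hess G_B>0$, the $x_i$ are coordinates in the interior of $\Delta$, and there $(K_0)_{ij}=(\Hess G_0)^{-1}$ is positive.

The singular part of $x$ along an edge is $\frac12v^a\log l_a$. By \eqref{CY}, that of $K_0$ is
\begin{equation}
\tfrac12\big(l_a+\tfrac13\big)\log l_a-\tfrac12\,l_a\log l_a=\tfrac16\log l_a\,.
\end{equation}
This proves (R1).

Next, the function $l_{a-1}l_a\det\Hess G_0$ is smooth on $M_a$, and we claim that it is positive. Near an interior point of an edge $b$, the Hessian is $v^b\otimes v^b/2l_b$ plus a smooth matrix. That matrix is positive in the direction of the edge, because $G_B$ has positive second derivative along it. This gives positivity on the edges, and at the vertex the function equals $\delta_a^2/4$.

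The Jacobian of $\zeta\mapsto w$ at fixed $\theta_0$ is $4|w_1w_2|^2\det\Hess G_0/\delta_a^2$, so (R2) follows. In the same way
\begin{equation}
\det(\widehat K_0)_{j\bar k}=\frac{\delta_a^2}{16\,|w_1w_2|^2\det\Hess G_0}>0\,.
\end{equation}
Thus $K_0$ defines a smooth positive transverse K\"ahler metric $h_0$ on $M$, equal to $h_B$ at large $L$.

\subsection{Real Reeb vectors}

We set $K=K_0+u$, with $u$ an invariant function on $M$. By \eqref{MAchart} the function
\begin{equation}
E=\log\frac{\det(K_0)_{ij}}{4e^{6K_0}}
\end{equation}
is smooth, and it has compact support. Equation \eqref{MA} becomes
\begin{equation}\label{CMA}
\log\frac{(J_0+\ii\partial\bar\partial u)^2}{J_0^2}=6u-E\,,
\end{equation}
where $J_0$ is the K\"ahler form of $h_0$.

Invariant functions are locally functions of $w,\bar w$. At large $L$ they are $\mathrm U(1)^2$-invariant functions on a shell in the unit ball. We define their H\"older spaces $C^{k,\alpha}$, $0<\alpha<1$, using finitely many $w$-charts on a compact region and Bergman balls of unit radius outside it. The Bergman metric is homogeneous, so local elliptic estimates hold with uniform constants. We write $C^{k,\alpha}_s=L^{-s}C^{k,\alpha}$ and $C^\infty_s=\bigcap_kC_s^{k,\alpha}$. The following is proved in appendix \ref{app}.

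\begin{proposition}\label{prop:PDE}
\leavevmode
\begin{enumerate}
\item[(i)] Equation \eqref{CMA} has a real solution $u^\circ\in C^\infty_3$ whose metric $h^\circ$ is positive and uniformly equivalent to $h_0$.
\item[(ii)] The operator $\nabla^2_{h^\circ}-12:C_2^{2,\alpha}\to C_2^{0,\alpha}$ is an isomorphism.
\item[(iii)] If a complex function $u\in C^\infty_s$, $s>0$, solves \eqref{CMA} at large $L$, then $u\in C^\infty_3$.
\end{enumerate}
\end{proposition}

Together with sections \ref{sec:local} and \ref{sec:charts}, part (i) gives a smooth Lorentzian supersymmetric solution on $M$ at $n=n^\circ$.

\subsection{Complex Reeb vectors}

Now let $n\in\bC^2$ be close to $n^\circ$. We keep the functions $q_i$, $l_a$ and $K_0$ on $M$ fixed, and deform only the coefficients in $x$:
\begin{equation}
x_i(n)=\frac12\log\frac{q_i}L+\frac12\sum_{a=1}^{d-1}v_i^a(n)\,\psi'(l_a)\,.
\end{equation}
The singular part of $x(n)$ along each edge is $\frac12v^a(n)\log l_a$. So (R1) holds for $K=K_0+u$ with any smooth invariant $u$, and the local coordinates depend holomorphically on $n$. At large $L$, in the chart $M_0$, we have $w_i=\sqrt{q_i/L}\,e^{\ii\tau_i}$ and $\tilde w_i=\sqrt{q_i/L}\,e^{-\ii\tau_i}$, so (R2) holds there for every $n$. On the remaining compact region it holds for $n$ near $n^\circ$ by continuity.

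Consider
\begin{equation}
\cM(n,u)=\log\frac{\det K_{ij}}{4e^{6K}}\,,\qquad K=K_0+u\,,
\end{equation}
with derivatives taken with respect to $x(n)$. On the compact region, \eqref{MAchart} shows that $\cM$ is a holomorphic function of $n$ and of the derivatives of $u$ up to second order, with smooth coefficients. At large $L$ it is independent of $n$ and equals
\begin{equation}\label{Mend}
\cM=\log\frac{(J_B+\ii\partial\bar\partial u)^2}{J_B^2}-6u\,,
\end{equation}
which vanishes at $u=0$. The space $C^{0,\alpha}$ is a Banach algebra and $C^{0,\alpha}_2$ is a Banach module over it. Hence $\cM$ is a holomorphic map from a neighbourhood of $(n^\circ,u^\circ)$ in $\bC^2\times C_2^{2,\alpha}$ to $C_2^{0,\alpha}$, where functions are now complex.

We have $\cM(n^\circ,u^\circ)=0$. The derivative with respect to $u$ at this point is $\frac12(\nabla^2_{h^\circ}-12)$, which is invertible by proposition \ref{prop:PDE}(ii). The holomorphic implicit function theorem gives a locally unique solution $u_n$ for $n$ in a ball around $n^\circ$.

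On a small enough ball the linearized operator is a small perturbation of a real uniformly elliptic one. Schauder estimates then give $u_n\in C^\infty_2$, with bounds locally uniform in $n$. By Cauchy's formula all derivatives of $u_n$ are holomorphic in $n$, and proposition \ref{prop:PDE}(iii) gives $u_n\in C_3^\infty$. By section \ref{sec:charts} we obtain a holomorphic family of smooth non-degenerate metrics $g$ on $M$.

It remains to check \eqref{eom}. Since $\cM(\bar n,\bar u)=\overline{\cM(n,u)}$, uniqueness implies that $u_n$ is real for real $n$. For such $n$ the metric $h$ is positive, and \eqref{eom} holds by section \ref{sec:local}. At each point of $M$ the tensor $\Ric(g)+4g$ is holomorphic in $n$ and vanishes for real $n$, so it vanishes on the whole ball.

For the spinor, the Gram-Schmidt procedure gives local frames adapted to $(\sigma,J,\Omega,\widetilde\Omega)$ that are holomorphic in $n$ and real for real $n$. The same argument shows that the constant spinor of section \ref{sec:local} is Killing in these frames for all $n$. It applies equally to the continuation of the conjugate spinor and to the bilinear $\xi$. Two adapted frames differ by an element of $\mathrm{SL}(2,\bC)$, which is simply connected and fixes both spinors. They therefore patch together, and this proves (a).

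\subsection{Behaviour at infinity}\label{sec:asym}

At large $L$ we identify $M$ with $N$ through \eqref{q}. By \eqref{smoothform}, the differences $\sigma-\sigma_B$ and $h-h_B$ are basic tensors given by first and second derivatives of $u_n$. Their components in an orthonormal coframe of $h_B$ are $\cO(L^{-3})$.

The forms in this coframe, and also $\sigma_B$, have components at most $\cO(L)$ along $S^1\times S^3$. Their norm with respect to $\dd r^2+e^{2r}\dd s^2_{S^1\times S^3}$ is therefore $\cO(L^{1/2})$. It follows that $g-g_N=\cO(L^{-2})=\cO(e^{-4r})$, which proves (b). This is the standard fall-off of an asymptotically AdS$_5$ metric, and the conformal boundary is that of \eqref{gN}.

\subsection{Necessity of the conditions for real solutions}

For real solutions with vanishing field strength, the hypotheses of the theorem cannot be weakened.

\begin{proposition}
Let a toric five-manifold with a smooth fan $V^0,\dots,V^d$ carry a real, $\bT$-invariant, supersymmetric solution with $F=0$. Suppose that the supersymmetric Killing vector is everywhere time-like and given by \eqref{xi}, and that property (b) holds, for some real $n$ and $\kappa\ne0$. Then, up to reversing $\phi_0$ and the signs of the $V^a$, the fan is convex and Calabi-Yau, $n\in\cC$, and \eqref{beta} holds.
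\end{proposition}

\begin{proof}
Reversing $\phi_0$ if needed, we take $\kappa>0$. Supersymmetry gives $\dd f\propto\iota_\xi F$, where $f^2=-g(\xi,\xi)$ \cite{GG}. So $f$ is constant, and $f=1$ by (b). The time-like equations with $f=1$ and $F=0$ say that the base is K\"ahler-Einstein with $\Ric(h)=-6h$, and that $\sigma=-\xi^\flat$ is a contact form with $\dd\sigma=-2J$.

The moment map $y=-\sigma(\partial_\phi)$ takes values in the plane $\xi\cdot y=-1$. It is proper, because (b) gives $y_i=q_i+\cO(L^{-1})$. By the local normal form for toric contact manifolds \cite{Lerman}, it identifies the orbit space locally with a plane, a half-plane or a convex sector. A proper map with this property, on a connected space, has convex image and connected fibres \cite{BK}. Hence $y$ identifies the orbit space with a convex polygon whose edges lie on the lines $V^a\cdot y=0$.

Choose signs so that $V^a\cdot y\ge0$. The inward normals $v^a$ turn clockwise from $(0,1)$ to $(1,0)$, so $\delta_a<0$ for $1\le a\le d$. The vertex $-U^a/(\xi\cdot U^a)$ is then a positive multiple of $U^a$, which gives $(V^{a-1},V^a,V^b)>0$ for $b\ne a-1,a$. Each compact edge separates the polygon from the point $y_1=y_2=0$, which gives $(V^d,V^0,V^b)=V^b_0>0$. So the fan is convex.

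Finally, the toric Ricci potential $P$ of $J$ is basic and satisfies $\iota_{V^a}P=-1$ on $\cD_a$ \cite[section 4.1]{CDMZ}. Since $\dd P=-6J=3\,\dd\sigma$, the invariant form $3\sigma-P$ is closed, and its contractions $\nu_i$ with $\partial_{\phi_i}$ are constant. Contracting with $V^a$ on $\cD_a$ gives $\nu\cdot V^a=1$, and contracting with $\xi$ gives $\nu\cdot\xi=3$. Together with $\delta_1,\delta_d<0$ and $\kappa>0$, this shows that $n\in\cC$.
\end{proof}

\section{Evaluation of the on-shell action}\label{sec:action}

In this section we prove part (c) and give examples. We do not use the localization formula or a Fefferman-Graham expansion, so the computation is independent of the derivation in \cite{CDMZ}.

\subsection{The bulk term as the area of a polygon}

On shell the Lagrangian is $\mathcal L=-8\star_g1$, with
\begin{equation}
\star_g1=\tfrac12\,\sigma\wedge J^2=\frac\kappa4\,\dd\phi_0\wedge\dd y_1\wedge\dd\phi_1\wedge\dd y_2\wedge\dd\phi_2\,.
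\end{equation}
We orient $M$ and $N$ by $(\phi_0,q_1,\phi_1,q_2,\phi_2)$. With this choice $\ii\star_{g_N}1$ is positive when $\beta>0$. The action with a cutoff $L\le\Lambda$ is
\begin{equation}\label{Ibulk}
I_\Lambda[M]=-\frac{\ii}{16\pi G_5}\int\mathcal L=\frac{\pi\beta}{2G_5}\int_{\Delta_\Lambda}\dd y_1\wedge\dd y_2=\frac{\pi\beta}{2G_5}\oint_{\partial\Delta_\Lambda}y_1\,\dd y_2\,,
\end{equation}
where $\Delta_\Lambda=\Delta\cap\{L\le\Lambda\}$. For $N$ the same formula holds with $y=q$ and with $\Delta$ replaced by the quadrant.

Extend $y$ to the complex three-vector $y=-\sigma(\partial_\phi)$, which obeys $\xi\cdot y=-1$. Since $\sigma$ is smooth, $V^a\cdot y=0$ on the edge $a$. The values of $y$ at the vertices are therefore
\begin{equation}
p_a=-\frac{U^a}{\xi\cdot U^a}\,,\qquad a=1,\dots,d\,.
\end{equation}
The same formula defines $p_0$, which has $y_1=y_2=0$ and corresponds to the centre of $N$.

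There are three kinds of contribution to \eqref{Ibulk}. The unbounded edges give zero, because $y_1$ or $y_2$ vanishes on them.

On the segment $L=\Lambda$ we have $y_i=q_i+\varepsilon_i$, with $\varepsilon_i=\partial u_n/\partial x_i$. The vector $\partial_{x_i}$ and its covariant derivative have $h_B$-norm $\cO(L)$, so $\varepsilon_i$ and $|\dd\varepsilon_i|$ are $\cO(\Lambda^{-2})$. The segment has $h_B$-length $\cO(\Lambda^{1/2})$. Therefore the integral along it of
\begin{equation}
y_1\dd y_2-q_1\dd q_2=\varepsilon_1\dd q_2-\varepsilon_2\dd q_1+\varepsilon_1\dd\varepsilon_2+\dd(q_1\varepsilon_2)
\end{equation}
is $\cO(\Lambda^{-1})$, and the segment cancels against $I_\Lambda[N]$ as $\Lambda\to\infty$.

Each compact edge is mapped into a complex line, on which $y_1\dd y_2$ is exact. Its contribution depends only on the endpoints. These edges are traversed from $p_d$ to $p_1$, and we obtain
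\begin{equation}\label{area}
\widehat I=-\frac{\pi\beta}{2G_5}\,\cA\,,\qquad \cA=\frac12\sum_{a=1}^{d-1}\big[(p_a)_1(p_{a+1})_2-(p_a)_2(p_{a+1})_1\big]\,.
\end{equation}
Here $\cA$ is the oriented area of the closed polygon $p_0,\dots,p_d$. For real $n$ it is the area that the compact edges cut off the quadrant.

To evaluate $\cA$ we split the polygon into oriented triangles with common vertex $-\nu/3$, which also lies in the plane $\xi\cdot y=-1$. The determinant of three points of this plane is $-2\kappa$ times the oriented area of their triangle in the coordinates $(y_1,y_2)$. Moreover $U^a\times U^{a+1}=(V^{a-1},V^a,V^{a+1})\,V^a$ and $\nu\cdot V^a=1$. Hence
\begin{equation}
2\kappa\,\cA=\frac13\sum_{a=0}^d\frac{(\nu,U^a,U^{a+1})}{(\xi\cdot U^a)(\xi\cdot U^{a+1})}
=\frac13\sum_{a=0}^d\frac{(V^{a-1},V^a,V^{a+1})}{(\xi,V^{a-1},V^a)(\xi,V^a,V^{a+1})}=\frac{\Vol_Y(\xi)}{\pi^3}\,.
\end{equation}
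With $\beta=2\pi\ii\kappa$ we arrive at
\begin{equation}
\boxed{\ \widehat I=\frac{\Vol_Y(\xi)}{2\pi\ii\,G_5}\ }
\end{equation}
This is \eqref{prediction}, since $\ell=1$ and $\nu\cdot\xi=3$.

\subsection{Cancellation of the boundary terms}

The result is unchanged if we add the Gibbons-Hawking-York term and the standard counterterms to both $M$ and $N$. These are integrals over $L=\Lambda$ of a constant, of the mean curvature and of the induced scalar curvature.

The hypersurface is invariant under the unit Killing vector $\xi$. Its area form is therefore $\sigma$ wedged with the transverse area form, and the basic form $\sigma-\sigma_B$ drops out of this product. The two curvatures are given by the Kaluza-Klein formulae in terms of $h$, $\dd\sigma=-2J$, $r$ and their transverse derivatives. The derivatives of $r$ are bounded with respect to $h_B$, and $u_n\in C_3^\infty$.

Each integrand thus differs from its value on $N$ by $\cO(\Lambda^{-3})$ times the area form of $N$. The total area is $\cO(\Lambda^2)$, so the difference vanishes in the limit. This completes the proof of the theorem.

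\subsection{Examples}

All the following fans have $\nu=(1,1,1)$, so that $3\beta=2\pi\ii-\omega_1-\omega_2$.

\paragraph{I) The black hole topology.}
For the fan $(0,0,1),(1,0,0),(0,1,0)$ we have $Y=S^5$ and $M=\bR^2\times S^3$. The triangle is $n_i>0$, $n_1+n_2<1$, and $\cA=\kappa^2/(2n_1n_2)$. Equation \eqref{area} gives
\begin{equation}
\widehat I=\frac{\pi}{108\,G_5}\,\frac{(\omega_1+\omega_2-2\pi\ii)^3}{\omega_1\omega_2}\,,
\end{equation}
in agreement with the action of the complexified black hole \cite{CCMM}.

\paragraph{II) A saddle with two compact bolts.}
Take
\begin{equation}
V^0=(0,0,1)\,,\quad V^1=(7,-4,-2)\,,\quad V^2=(3,-1,-1)\,,\quad V^3=(0,1,0)\,.
\end{equation}
The vectors $U^0,\dots,U^3$ are $(1,0,0)$, $(4,7,0)$, $(2,1,5)$ and $(1,0,3)$. They are primitive, and each pairs positively with the two $V^b$ that do not define it. So the fan is smooth and convex. The relation $V^0+7V^2=3V^1+5V^3$ identifies $Y$ with $L^{1,7,3}\cong S^2\times S^3$ \cite{CLPP}. The bolt $\cD_1$ is a lens space with fundamental group $\bZ_5$, and $\cD_2$ is a three-sphere. The triangle $n_1>\frac47$, $n_2>\frac13$, $n_1+n_2<1$ is non-empty, and the action is
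\begin{equation}
\widehat I=\frac{\pi}{108\,G_5}\,\frac{(\omega_1+\omega_2-2\pi\ii)^3}{\omega_1+5\omega_2-4\pi\ii}\left(\frac{35}{7\omega_1-8\pi\ii}+\frac{3}{3\omega_2-2\pi\ii}\right).
\end{equation}

\paragraph{III) Arbitrarily many fillings of one boundary.}
Fix $m\ge2$ and define
\begin{equation}
V^a=\big(a+ma(m-a)\,,\ -a(m-a)\,,\ 1-a-(m-1)a(m-a)\big)\,,\qquad a=0,\dots,m-1\,.
\end{equation}
For each $k=1,\dots,m-1$ consider the fan $V^0,\dots,V^k,(0,1,0)$, which has $d=k+1$.

Use $(V_0+mV_1,V_1)$ as oriented lattice coordinates on the plane $\nu\cdot V=1$. The vectors $V^a$ become the points $(a,a(a-m))$ of a parabola, and $(0,1,0)$ becomes the point $(m,1)$ above it. These are the vertices of a strictly convex polygon in anticlockwise order. Its edges are $(1,2a-1-m)$, $(m-k,1+k(m-k))$ and $-(m,1)$, all of which are primitive. So each fan is smooth and convex.

At $n=(\frac1m,1-\frac1m)$ we have $v^a=(\frac am,1-\frac am)$. The first two inequalities in \eqref{chamber} therefore hold at this point for every $k$. For small $\varepsilon>0$, the point $n=(\frac1m-\varepsilon,1-\frac1m-\varepsilon)$ lies in all $m-1$ triangles. The fans share the same $\nu$, and so the same $\beta$ and $g_N$. Intersecting the corresponding sets $\cU$ proves the following.

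\begin{corollary}
For every $m\ge2$ there is a non-empty open set of $(\omega_1,\omega_2)\in\bC^2$, with $\mathrm{Re}\,\omega_i<0$ and $\mathrm{Re}\,\beta>0$, on which the conformal boundary of \eqref{gN} has smooth supersymmetric fillings with each of the Betti numbers $b_2=0,1,\dots,m-2$. Their actions are given by \eqref{prediction}.
\end{corollary}

\section{Discussion}\label{sec:discussion}

We have shown that the Sasakian volume formula of \cite{CDMZ} is realized by smooth solutions with any number of bolts. The construction also gives a direct reason for the appearance of $Y$. For real $\xi$, the zero set of $\xi\cdot y$ divides $Y$ into two regions. One carries the new solution and the other carries thermal AdS$_5$, and both metrics are Lorentzian Sasaki-Einstein. Unlike in the compact case \cite{MSY,FOW}, the Reeb vector does not have to extremize the volume, because $\nabla^2-12$ has no bounded kernel. This is why both chemical potentials remain free.

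The theorem has several limits. It gives no estimate for the size of $\cU$, so it applies only to chemical potentials close to imaginary values. It does not cover non-convex fans, fans with empty $\cC$, or magnetic fluxes. It also fixes $\beta$ through \eqref{beta}. To vary $\beta$ or add fluxes, one could try to solve the full sixth-order equation of \cite{CassaniMartelli} by perturbing around the metrics constructed here.

The real members of our families have periodic Lorentzian time, as thermal AdS$_5$ does at imaginary $\beta$. They are not Lorentzian black holes, and our result does not decide whether black lenses exist in AdS$_5$. We have also not determined whether the complex solutions lie on the contour of the gravitational path integral. Since $A=0$, each of them uplifts to a Freund-Rubin solution of type IIB supergravity on any Sasaki-Einstein five-manifold. It would therefore be interesting to look for the actions \eqref{prediction} with $d\ge3$ among the large $N$ saddles of the superconformal index of a general holographic theory.

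\appendix

\section{Estimates for the Monge-Amp\`ere equation}\label{app}

In this appendix we prove proposition \ref{prop:PDE}, following the method of Cheng and Yau \cite{ChengYau}. All functions are $\bT$-invariant, and pointwise computations are done in a $w$-chart, so no global leaf space is needed. We call a transverse K\"ahler metric \emph{admissible} if it is uniformly equivalent to $h_0$ and all its derivatives are bounded. We write $\Box_h=h^{j\bar k}\partial_j\partial_{\bar k}=\frac12\nabla_h^2$, and $C$ denotes constants that may change from line to line.

\paragraph{The maximum principle.}
The function $\log L\ge0$ is proper, and its gradient and complex Hessian are bounded with respect to $h_0$. If $\Phi$ is bounded and $C^2$, then $\Phi-\varepsilon\log L$ attains its maximum for each $\varepsilon>0$. At that point $\ii\partial\bar\partial\Phi\le C\varepsilon J_0$.

Let $\mathcal P=a^{j\bar k}\partial_j\partial_{\bar k}-6$, with $a$ Hermitian and uniformly equivalent to $h_0^{-1}$. Letting $\varepsilon\to0$ gives two facts about bounded real functions $u$. First,
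\begin{equation}\label{sup}
\sup|u|\le\tfrac16\sup|\mathcal Pu|\,.
\end{equation}
Second, suppose that $b>0$ is bounded, that $\mathcal Pb\le-|\mathcal Pu|$ on $L\ge L_0$, and that $|u|\le b$ on $L=L_0$. Taking $\Phi=\pm u-b$ shows that $|u|\le b$ on $L\ge L_0$. We call such a $b$ a barrier.

\paragraph{The linear equation.}
For admissible $h$, the operator $\Box_h-6:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism. Injectivity follows from \eqref{sup}.

For surjectivity, let $\sigma_0$ be the form \eqref{ansatz} built from $K_0$. The Laplacian of the Riemannian metric $\sigma_0^2+h$ on $M$ acts on invariant functions as $\nabla_h^2$. We solve the corresponding five-dimensional equation on the compact manifold $L\le\Lambda$, with zero Dirichlet data. The solution is unique, and hence invariant. The maximum principle bounds it as in \eqref{sup}, and Schauder estimates bound it uniformly in charts away from the boundary. A subsequence converges to the required solution as $\Lambda\to\infty$.

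\paragraph{The continuity method.}
For $\lambda\in[0,1]$ consider
\begin{equation}\label{path}
\log\frac{(J_0+\ii\partial\bar\partial u)^2}{J_0^2}=6u-\lambda E\,.
\end{equation}
We look for bounded $u$ such that the metric $h$ with K\"ahler form $J_0+\ii\partial\bar\partial u$ is admissible. At $\lambda=0$ we can take $u=0$. The set of $\lambda$ for which there is a solution is open, by the linear result and Schauder regularity. To show that it is closed we need bounds independent of $\lambda$.

The maximum principle applied to $\pm u$ gives $\sup|u|\le\frac16\sup|E|$. So $\det h/\det h_0$ is bounded above and below.

Let $S=\tr_{h_0}h$ and $S'=\tr_hh_0$ be the complex traces. We use the pointwise Aubin-Yau inequality \cite[chapter 3]{Szekelyhidi},
\begin{equation}
\Box_h\log S\ge-B\,S'-\frac{\tr_{h_0}\Ric(h)}{S}\,,
\end{equation}
where $B$ depends only on a bound for the curvature of $h_0$. By \eqref{path},
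\begin{equation}
\tr_{h_0}\Ric(h)=\tr_{h_0}\Ric(h_0)-6(S-2)+\lambda\,\Box_{h_0}E\le C\,.
\end{equation}
Since $SS'\ge4$, we get $\Box_h\log S\ge-C_1S'$ for a fixed constant $C_1$. We also have $\Box_hu=2-S'$. For small $\varepsilon$ it follows that
\begin{equation}
\Box_h\big(\log S-(C_1+2)u-\varepsilon\log L\big)\ge S'-2(C_1+2)\,.
\end{equation}
At the maximum of the function in brackets $S'$ is therefore bounded, and so is $S=S'\det h/\det h_0$. As $u$ is bounded, letting $\varepsilon\to0$ gives $S\le C$ everywhere.

Thus $h$ is uniformly equivalent to $h_0$, independently of $\lambda$. The interior Evans-Krylov and Schauder estimates now bound all derivatives of $u$, uniformly over the charts. This proves closedness, and gives a bounded solution $u^\circ$ at $\lambda=1$ with admissible metric $h^\circ$.

\paragraph{Decay.}
At large $L$ we have $E=0$. There \eqref{CMA} can be written as $\mathcal Pu^\circ=0$, where $a$ is the average of the inverse metrics along the segment from $h_0$ to $h^\circ$. For small $s>0$,
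\begin{equation}
\mathcal PL^{-s}\le(Cs-6)L^{-s}<0\,.
\end{equation}
A multiple of $L^{-s}$ is then a barrier, and Schauder estimates give $u^\circ\in C_s^\infty$. So (i) follows from (iii).

To prove (iii), note that $\nabla^2_B=\partial_r^2+(3\coth r+\tanh r)\partial_r$ on functions of $r$. This gives
\begin{equation}\label{barrier}
(\nabla_B^2-12)L^{-s}=4(s-3)(s+1)\,L^{-s}-4s^2L^{-s-1}\,.
\end{equation}
If $u\in C_s^\infty$ solves the equation at large $L$, expanding \eqref{Mend} shows that $(\nabla_B^2-12)u\in C^\infty_{2s}$ there. We treat the real and imaginary parts of $u$ separately. By \eqref{barrier}, a multiple of $L^{-s'}$ is a barrier for $s'=\min(2s,2)$, and Schauder estimates give $u\in C^\infty_{s'}$. After finitely many steps $u\in C_2^\infty$, and the source is $\cO(L^{-4})$. Since $(\nabla_B^2-12)L^{-3}=-36L^{-4}$, a multiple of $L^{-3}$ is now a barrier. Hence $u\in C_3^\infty$.

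Finally we prove (ii). A source in $C_2^{0,\alpha}$ has a unique preimage $u\in C^{2,\alpha}$, by the linear result. Since $h^\circ=h_B+\cO(L^{-3})$, equation \eqref{barrier} gives
\begin{equation}
(\nabla^2_{h^\circ}-12)L^{-2}=-12L^{-2}+\cO(L^{-3})\,.
\end{equation}
A multiple of $L^{-2}$ is therefore a barrier at large $L$, and Schauder estimates give $u\in C_2^{2,\alpha}$. The operator is bounded and bijective, so it is an isomorphism.

\begin{thebibliography}{99}

\bibitem{BGS} P.~Benetti Genolini, J.~P.~Gauntlett and J.~Sparks, \emph{Equivariant localization in supergravity}, arXiv:2306.03868.

\bibitem{CDMZ} E.~Colombo, V.~Dimitrov, D.~Martelli and A.~Zaffaroni, \emph{Equivariant localization in supergravity in odd dimensions}, arXiv:2502.15624.

\bibitem{MSY} D.~Martelli, J.~Sparks and S.-T.~Yau, \emph{The geometric dual of $a$-maximisation for toric Sasaki-Einstein manifolds}, arXiv:hep-th/0503183.

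\bibitem{BGGJPS} P.~Benetti Genolini, J.~P.~Gauntlett, Y.~Jiao, J.~Park and J.~Sparks, \emph{Equivariant localization for $D=5$ gauged supergravity}, arXiv:2508.08207.

\bibitem{CDMZ2} E.~Colombo, V.~Dimitrov, D.~Martelli and A.~Zaffaroni, \emph{Patch-wise localization with Chern-Simons forms in five dimensional supergravity}, arXiv:2511.13824.

\bibitem{ColomboTuretta} E.~Colombo and E.~Turetta, \emph{Topological solitons from the superconformal index}, arXiv:2612.21856.

\bibitem{CassaniTuretta} D.~Cassani and E.~Turetta, \emph{The black hole at the end of the cone: localizing the anomaly polynomial on toric geometries}, arXiv:2606.16986.

\bibitem{OddDim} P.~Benetti Genolini, F.~Gaar, J.~P.~Gauntlett, J.~Park and J.~Sparks, \emph{Odd-dimensional localization in supergravity}, arXiv:2607.07621.

\bibitem{CCLP} Z.-W.~Chong, M.~Cveti\v c, H.~L\"u and C.~N.~Pope, \emph{General non-extremal rotating black holes in minimal five-dimensional gauged supergravity}, arXiv:hep-th/0506029.

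\bibitem{CCMM} A.~Cabo-Bizet, D.~Cassani, D.~Martelli and S.~Murthy, \emph{Microscopic origin of the Bekenstein-Hawking entropy of supersymmetric AdS$_5$ black holes}, arXiv:1810.11442.

\bibitem{ABMM} O.~Aharony, F.~Benini, O.~Mamroud and E.~Milan, \emph{A gravity interpretation for the Bethe Ansatz expansion of the $\mathcal N=4$ SYM index}, arXiv:2104.13932.

\bibitem{CassaniMartelli} D.~Cassani and D.~Martelli, \emph{Comments on supersymmetric solutions of minimal gauged supergravity in five dimensions}, arXiv:1511.09029.

\bibitem{Bubbling} D.~Cassani, A.~Ruip\'erez and E.~Turetta, \emph{Bubbling saddles of the gravitational index}, arXiv:2507.12650.

\bibitem{Novel} J.~Boruch, R.~Emparan, L.~V.~Iliesiu, S.~Murthy and G.~J.~Turiaci, \emph{Novel black saddles for 5d gravitational indices and the index enigma}, arXiv:2510.23699.

\bibitem{GG} J.~P.~Gauntlett and J.~B.~Gutowski, \emph{All supersymmetric solutions of minimal gauged supergravity in five dimensions}, arXiv:hep-th/0304064.

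\bibitem{CGS} M.~Cveti\v c, P.~Gao and J.~Sim\'on, \emph{Supersymmetric Kerr-anti-de Sitter solutions}, arXiv:hep-th/0504136.

\bibitem{ChengYau} S.-Y.~Cheng and S.-T.~Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. {\bf 33} (1980) 507.

\bibitem{Coevering} C.~van Coevering, \emph{K\"ahler-Einstein metrics on strictly pseudoconvex domains}, arXiv:1101.0186.

\bibitem{CalderbankSinger} D.~M.~J.~Calderbank and M.~A.~Singer, \emph{Einstein metrics and complex singularities}, arXiv:math/0206229.

\bibitem{ElKacimi} A.~El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. {\bf 73} (1990) 57.

\bibitem{FOW} A.~Futaki, H.~Ono and G.~Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, arXiv:math/0607586.

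\bibitem{Lerman} E.~Lerman, \emph{Contact toric manifolds}, J. Symplectic Geom. {\bf 1} (2003) 785; \emph{Homotopy groups of K-contact toric manifolds}, Trans. Amer. Math. Soc. {\bf 356} (2004) 4075.

\bibitem{Guillemin} V.~Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. {\bf 40} (1994) 285.

\bibitem{Abreu} M.~Abreu, \emph{K\"ahler geometry of toric manifolds in symplectic coordinates}, arXiv:math/0004122.

\bibitem{BK} C.~Bjorndahl and Y.~Karshon, \emph{Revisiting Tietze-Nakajima: local and global convexity for maps}, Canad. J. Math. {\bf 62} (2010) 975.

\bibitem{CLPP} M.~Cveti\v c, H.~L\"u, D.~N.~Page and C.~N.~Pope, \emph{New Einstein-Sasaki spaces in five and higher dimensions}, arXiv:hep-th/0504225.

\bibitem{Szekelyhidi} G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Graduate Studies in Mathematics {\bf 152}, American Mathematical Society (2014).

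\end{thebibliography}

\end{document}
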